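\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[Taut Foliations, Positive 3-Braids, and Measures]{Taut Foliations, Positive 3-Braids, and Measures on Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.}
We give an elementary proof of Krishna's theorem: if a non-trivial knot $K$ is the closure of a positive 3-braid, then every rational slope $r<2g(K)-1$ is realized by a taut foliation of the exterior of $K$ that meets the boundary in circles. We write the foliation down directly, using one homeomorphism of intervals for each crossing. The proof uses neither essential laminations nor Li's theorem on laminar branched surfaces, and a single construction handles all such knots and slopes.

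\section{Introduction}

Much of the current interest in constructing taut foliations comes from the following conjecture.

\begin{conj}[The L-space Conjecture \cite{BGW, Juhasz}] \label{conj}
For an irreducible rational homology 3-sphere, three conditions coincide: it is not an L-space, its fundamental group is left-orderable, and it has a co-oriented taut foliation.
\end{conj}

The third condition is known to imply the first \cite{OS, Bowden, KR}. Positive braids provide a natural test of the converse. If $K$ is a non-trivial positive braid knot of genus $g(K)$, no surgery of slope $r<2g(K)-1$ on $K$ is an L-space, and this bound is sharp when $K$ is an L-space knot \cite{KMOS, RR}. Roberts' work on fibered knots supplies taut foliations for $r<1$ \cite{Roberts}. Krishna reached the whole range for braids on three strands, and the purpose of this paper is to give a simpler proof of that result.

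\begin{thm}[{Krishna \cite[Theorem 1.2]{Krishna}}] \label{thm:main}
Suppose that the closure of a positive 3-braid is a non-trivial knot $K\subset S^3$, and let $r<2g(K)-1$ be rational. Then the exterior $X_K$ has a co-oriented taut foliation whose restriction to $\partial X_K$ is a foliation by parallel circles of slope $r$. It extends to a taut foliation of $S^3_r(K)$, in which the core of the filling is a closed transversal meeting every leaf.
\end{thm}

\begin{rmk}
Non-triviality is left implicit in the statement in \cite{Krishna}. It is necessary, because surgeries of negative slope on the unknot have finite fundamental group.
\end{rmk}

We know of two earlier proofs. Krishna \cite{Krishna} attaches product disks to the fiber surface, sorts the braids into three types, and co-orients the disks in each type so that the resulting branched surface has no sink disks. After partial results for more strands \cite{Krishna2}, Nie \cite{Nie} obtained the full range of slopes for all positive braid knots, and also for links. Nie pinches the fiber surface to a branched surface, and then splits this along disks selected by an algorithm. Both arguments go on to verify that the branched surface is laminar and to analyze its boundary train track. The existence of leaves with closed boundary curves then rests on Li's theory of laminar branched surfaces \cite{Li02, Li03}.

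Our method replaces these steps with a computation in one dimension. We place a probability measure on each of three adjacent intervals, one for each strand. A crossing changes two of the measures, at a positive \textbf{cost} that we are free to choose. If the measures return to their initial values after all $c$ crossings, we obtain a taut foliation whose boundary carries an invariant measure, and
\[
\text{boundary slope} \;=\; c-(\text{total cost}).
\]
Since $2g(K)-1\le c-3$, it is enough to realize every total cost greater than $3$. We spend almost nothing on the first $c-3$ crossings, and use the last three to restore the measures. No existence theorem for foliations or laminations is quoted. We treat only knots on three strands, and do not recover the generality of \cite{Nie}.

Several ingredients come from earlier work. Lemma \ref{lem:fiber} is a form of Stallings' theorem that positive braids are fibered \cite{Stallings}, proved in the manner of Gabai \cite{Gabai86}. Collapsing the prisms in that lemma gives essentially Nie's pinched surface, and the lemma corresponds to Nie's description of its complement \cite[Section 2]{Nie}. Lemma \ref{lem:word} adds a parity observation to the normal form used in \cite{Baader, Krishna}. Lemma \ref{lem:close} solves a holonomy equation by infinite repetition, a classical device that also appears in \cite{Gabai92, Li02}. What we add is the description by measures, and the explicit solution in Section \ref{sec:proof}.

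\subsection{Organization}
Section \ref{sec:background} fixes a braid word and a model of the fibration. Section \ref{sec:foundations} reduces Theorem \ref{thm:main} to a problem about measures, and Section \ref{sec:proof} solves that problem.

\subsection{Conventions}
\begin{itemize}
\item Words in the Artin generators $\sigma_1,\sigma_2$ are read from left to right.
\item The longitude $\lambda$ is the oriented boundary of a Seifert surface $F$, and the meridian $\mu$ crosses $F$ positively. A curve has slope $r$ if its class is proportional to $r\mu+\lambda$.
\item Foliations have smooth leaves and a continuous tangent plane field. A foliation is \textbf{taut} if some closed transversal meets every leaf. We round corners without comment.
\item $\Leb$ is Lebesgue measure. A measure is \textbf{uniform} on an interval if its restriction to that interval is a multiple of $\Leb$, possibly zero. For a homeomorphism $f$, we write $(f^*m)(A)=m(f(A))$.
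\end{itemize}

\section{Background} \label{sec:background}

\subsection{Positive 3-Braids}

\begin{lemma} \label{lem:word}
A non-trivial positive 3-braid knot $K$ is the closure of a word $v\,\sigma_2\sigma_1^2$, where $v$ is a positive word beginning with $\sigma_1$.
\end{lemma}

\begin{proof}
Among the shortest positive 3-braid words with closure $K$, take one with the most letters $\sigma_1$, and read it cyclically. It contains both generators and has length at least three. Some maximal run of $\sigma_1$'s has odd length, since otherwise the first strand would close up by itself. This length is not one, or the relation $\sigma_2\sigma_1\sigma_2=\sigma_1\sigma_2\sigma_1$ would produce another $\sigma_1$. So the cyclic word contains $\sigma_2\sigma_1^3$. Cut it just before the last of these four letters.
\end{proof}

\subsection{Constructing the Fiber Surface} \label{sec:fiber}

Let $\beta$ be a positive 3-braid word of length $c$ whose closure is a knot $K$. Use cylindrical coordinates $(R,\theta,y)$ on $\R^3$. Choose angles $0<\theta_1<\dots<\theta_c<2\pi$, and a number $\eta>0$ much smaller than the gaps between them.

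Start with the disks $S_i=\{R\le 1,\ y=i\}$ for $i=1,2,3$, co-oriented upwards. If the $j^{\text{th}}$ letter of $\beta$ is $\sigma_i$, let $Z_j$ be the arc on the cylinder $R=1$ whose successive vertices $(\theta,y)$ are
\[
(\theta_j-\eta,\,i+1),\qquad(\theta_j,\,i+1),\qquad(\theta_j,\,i),\qquad(\theta_j+\eta,\,i).
\]
Let $b_j$ be the band swept out by pushing $Z_j$ radially from $R=1$ to $R=2$. Its \textbf{upper foot} is attached to $S_{i+1}$ just before $\theta_j$, and its \textbf{lower foot} is attached to $S_i$ just after $\theta_j$. The vertical segment of $Z_j$ is its \textbf{rising edge}, and the rest of $\partial b_j$ is its \textbf{falling edge}. Seen from outside, the falling edge passes in front of the rising edge, which makes a positive crossing (Figure \ref{fig:band}). Hence the disks and bands form a Seifert surface $F$ for $K$. Since $\chi(F)=3-c$,
\begin{equation} \label{eq:genus}
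2g(K)-1\le c-3.
\end{equation}

\begin{figure}[h]
\centering
\begin{tikzpicture}[font=\small]
\draw (-2,0)--(2,0) node[right]{$\partial S_i$};
\draw (-2,1.4)--(2,1.4) node[right]{$\partial S_{i+1}$};
\draw[line width=2pt] (-1,1.4)--(0,1.4)--(0,0)--(1,0);
\node[above] at (-.5,1.4){upper foot};
\node[below] at (.5,0){lower foot};
\node[left] at (0,.7){$Z_j$};
\begin{scope}[xshift=6.2cm]
\draw[thick,->] (-2,0)--(0,0)--(0,1.4)--(2,1.4);
\draw[white,line width=6pt] (-.5,1.05)--(.5,.35);
\draw[thick,->] (-2,1.4)--(-1,1.4)--(1,0)--(2,0);
\node[below] at (-1.5,0){$m_i$};
\node[above] at (-1.5,1.4){$m_{i+1}$};
\node[below] at (1.5,0){$m_i'$};
\node[above] at (1.5,1.4){$m_{i+1}'$};
\end{scope}
\end{tikzpicture}
\caption{A letter $\sigma_i$ seen from outside, with $\theta$ increasing to the right. On the right, the strands of $K$ are labelled by the measures of Definition \ref{defn:move}.}
\label{fig:band}
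\end{figure}

To form $X_K$, remove the points within $\epsilon\ll\eta$ of $K$, measuring distance by the maximum norm in $(R,\theta,y)$. From now on $F$ means the part of the surface in $X_K$. Thus $S_i=D\times\{i\}$, where $D$ is the disk of radius $1-\epsilon$, and the remaining pieces of $F$ are the bands. The feet of $b_j$ now lie at angular distance $\epsilon$ from $\theta_j$.

For $i=1,2$, let $P_i\subset D$ be the union of the disk $R\le 1/2$ and the sectors $|\theta-\theta_j|\le\epsilon/2$ for which the $j^{\text{th}}$ letter is $\sigma_i$. We call $P_i\times[i,i+1]\subset X_K$ a \textbf{prism}. It meets $F$ in its \textbf{floor} $P_i\times\{i\}$ and its \textbf{ceiling} $P_i\times\{i+1\}$. It meets $\partial X_K$ in one rectangle beside the rising edge of each $\sigma_i$ band.

\begin{lemma} \label{lem:fiber}
There is an identification
\[
X_K=F\times[0,1]\,/\,(p,1)\sim(\varphi(p),0),\qquad F=F\times\{0\},
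\]
under which the upward vertical segments of the prisms are segments $\{p\}\times[0,1]$. Moreover, $\varphi$ cyclically permutes the centers of $S_1,S_2,S_3$.
\end{lemma}

\begin{proof}
Cut $X_K$ along $F$ and remove the prisms, leaving a compact manifold $W$. It is the exterior in $S^3$ of the complex formed by the original Seifert surface and the rectangles $\{R\le1,\ \theta=\theta_j,\ i\le y\le i+1\}$, one for each letter $\sigma_i$. Collapse each band from its falling edge, and then each rectangle from its rising edge. What remains is three disks strung on a segment, so the complex is collapsible. Its regular neighborhood is a ball, and by Alexander's theorem so is $W$.

The sphere $\partial W$ contains the positive side of $F$ with the floors removed. This surface is a disk. Indeed, for $i=1,2$, each component of $S_i-(P_i\times\{i\})$ is a disk containing exactly one lower foot, so these components and $S_3$ are joined by the bands in the pattern of a tree. By the same argument with upper feet, the negative side of $F$ with the ceilings removed is a disk.

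The annulus between these two disks is tiled by rectangles running from one disk to the other. They are the side walls of the prisms, and the pieces into which the prisms cut the annulus $\partial X_K-\partial F$. We can therefore identify $W$ with $D^2\times[0,1]$ so that the two disks are its ends, and the vertical segments of the side walls are interval fibers. The centers of $S_3$ and $S_1$ are interior points of the two ends, and we may take them to lie on the same fiber. Putting back the prisms gives the product $F\times[0,1]$.
\end{proof}

\section{Foundations for Theorem \ref{thm:main}} \label{sec:foundations}

In Section \ref{sec:moves} we describe the data attached to a crossing. In Section \ref{sec:foliation} we turn these data into a foliation, check that it is taut, and find its boundary slope.

\subsection{States and moves} \label{sec:moves}

A \textbf{weight} on a compact interval is a finite Borel measure with full support and no atoms. Equivalently, its distribution function is continuous, starts at $0$, and is strictly increasing. Two weights of equal mass are related by a unique increasing homeomorphism.

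\begin{defn}
A \textbf{state} consists of points $0=x_0<x_1<x_2<x_3=3$ and, for $i=1,2,3$, a weight $m_i$ of mass $1$ on $[x_{i-1},x_i]$. In the \textbf{standard state}, $x_i=i$ and each $m_i$ is Lebesgue measure.
\end{defn}

\begin{defn} \label{defn:move}
A \textbf{$\sigma_i$-move} on a state is specified by any weight $M$ on $[x_{i-1},x_{i+1}]$ that restricts to $m_i$ on $[x_{i-1},x_i]$. Its \textbf{cost} is $\rho=M[x_i,x_{i+1}]$. Its \textbf{cut point} $x_i'$ is determined by $M[x_{i-1},x_i']=\rho$. Its \textbf{band map} is the increasing $M$-preserving homeomorphism
\[
f\colon[x_{i-1},x_i']\longrightarrow[x_i,x_{i+1}].
\]
The move replaces $x_i$ by $x_i'$, and replaces $m_i$ and $m_{i+1}$ by
\[
m_i'=f^*m_{i+1},\qquad m_{i+1}'=M|_{[x_i',x_{i+1}]}.
\]
\end{defn}

Both new weights have mass $1$, so the result is a state. A \textbf{sequence of moves along} a positive word performs a $\sigma_i$-move for each letter $\sigma_i$ in turn.

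\subsection{Construct the foliation} \label{sec:foliation}

\begin{prop} \label{prop:foliation}
Let $\beta$ be a positive 3-braid word of length $c$ whose closure is a knot $K$. Suppose a sequence of moves along $\beta$ ends at the state where it began, and has total cost $c-r$ with $r$ rational. Then $X_K$ has a co-oriented taut foliation that meets $\partial X_K$ transversely in parallel circles of slope $r$. Every leaf meets $\partial X_K$.
\end{prop}

\begin{proof}
Write $M_j$, $\rho_j$ and $f_j$ for the weight, cost and band map of the $j^{\text{th}}$ move. When we discuss this move, its letter is $\sigma_i$, and unprimed and primed symbols refer to the states before and after it. The \textbf{state at angle $\theta$} is the one reached after the moves with $\theta_j<\theta$. By hypothesis, the states at $0$ and $2\pi$ agree.

\medskip
\noindent\textbf{The leaves.}
For $i=1,2$, the point $x_i$ is a step function of $\theta$ that jumps only at the angles of the letters $\sigma_i$. Smooth each jump monotonically, within $\epsilon/4$ of its angle. Take a smooth function $\psi(R)\in[0,1]$ that vanishes near $0$ and equals $1$ for $R\ge1/3$, and define functions on $D$ by
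\[
u_i=(1-\psi(R))\,i+\psi(R)\,x_i(\theta),\qquad i=0,1,2,3.
\]
Then $0=u_0<u_1<u_2<u_3=3$. For $i=1,2$, the function $u_i$ is locally constant near the closure of $D-P_i$.

We foliate $F\times[0,1]$, and then glue as in Lemma \ref{lem:fiber}. On $S_i\times[0,1]$, choose a smooth function $z$ that increases from $u_{i-1}$ to $u_i$ along each segment $\{p\}\times[0,1]$. Take its derivative along the segments to be positive, and equal to $1$ near their ends. Foliate $S_i\times[0,1]$ by the level sets of $z$.

Over the lower foot of $b_j$, the range of $z$ is $[x_{i-1},x_i']$. Over the upper foot it is $[x_i,x_{i+1}]$. Foliate $b_j\times[0,1]$ by copies of $b_j$, transverse to the segments, which join level $z$ over the lower foot to level $f_j(z)$ over the upper foot.

If $p$ lies in the floor of the $i^{\text{th}}$ prism, then $\varphi(p)$ is directly above it, so $z$ takes the same value $u_i$ at $(p,1)$ and at $(\varphi(p),0)$. Thus the level sets continue across the gluing. Near the closure of the rest of $F\times\{1\}$, and near its image in $F\times\{0\}$, the two surfaces being glued are contained in leaves. We obtain a foliation of $X_K$. It is transverse to the segments $\{p\}\times[0,1]$, so it is co-oriented and transverse to $\partial X_K$.

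\medskip
\noindent\textbf{Tautness.}
The segments over the three centers form a closed transversal. Every leaf enters one of the sets $S_i\times[0,1]$. With $z$ as the height coordinate, these three sets stack up to fill $D\times[0,3]$, and the leaves are horizontal. The sets are glued to one another where $R\le1/2$, and the $u_i$ do not depend on $R$ where $R\ge1/3$. We may therefore slide along any radius, at constant $z$, without leaving a leaf. Sliding inwards, we reach the closed transversal. Sliding outwards from there, at an angle that misses the feet, we reach $\partial X_K$.

\medskip
\noindent\textbf{An invariant measure on the boundary.}
The curve $\partial F$ consists of edges of bands and of arcs of the circles $\partial S_k$, which we call rims. Let $\gamma_j\subset\partial F$ be the arc that starts on $\partial S_i$ at angle $\theta_j-\epsilon/2$, runs to the lower foot of $b_j$, climbs the rising edge, and follows $\partial S_{i+1}$ to angle $\theta_j+\epsilon/2$. Over the rim points of $\gamma_j$, measure intervals of $z$ using $M_j$. Over every other rim point of $S_k$, use the weight $m_k$ of the state at that angle. These choices are consistent along the leaves:
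\begin{itemize}
\item at the two ends of $\gamma_j$, because $M_j$ restricts to $m_i$ and to $m_{i+1}'$;
\item along the rising edge, because $f_j$ preserves $M_j$;
\item along the falling edge, because $m_i'=f_j^*m_{i+1}$;
\item across $\partial F\times\{0\}$, because leaves cross it only where a floor is glued to a ceiling, and there both sides use the same $z$ and the same $M_j$.
\end{itemize}
So the boundary foliation has an invariant transverse measure, with full support and no atoms. Signed integration of this measure defines a homomorphism $\omega\colon H_1(\partial X_K)\to\R$.

\medskip
\noindent\textbf{The slope.}
The longitude $\partial F\times\{0\}$ runs along leaves, except where it crosses a ceiling near an angle $\theta_j$. There $z$ changes from $x_i$ to $x_i'$, which contributes
\[
M_j[x_{i-1},x_i']-M_j[x_{i-1},x_i]=\rho_j-1.
\]
Hence $\omega(\lambda)=\sum_j(\rho_j-1)=-r$.

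Next, let $p$ be the initial point of some $\gamma_j$. Travel up the prism along $\{p\}\times[0,1]$, and return from $\varphi(p)$ to $p$ along $\gamma_j\times\{0\}$. This loop stays beside one rising edge, so it is null-homotopic in the neighborhood of $K$. It has intersection number $+1$ with $F$, so it represents $\mu$. Its first part has measure $m_i[x_{i-1},x_i]=1$, and its second part lies in a leaf. Hence $\omega(\mu)=1$.

If $q$ is the denominator of $r$, integration along paths now gives a continuous map $\partial X_K\to\R/\frac1q\Z$. This map is constant on leaves and locally injective on transversals. Its fibers are thus closed 1-manifolds, and every boundary leaf is a circle. The circles fiber the torus, and their class lies in $\ker\omega$, so their slope is $r$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

We look for a sequence of moves along $v\,\sigma_2\sigma_1^2$ that begins and ends at the standard state. Just before the last two letters, it will pass through a state of the following kind.

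\begin{defn}
A state is \textbf{prepared} if $x_1<1$ and $x_2=2$, the weight $m_1$ is uniform on $[0,x_1]$, the weight $m_2$ is uniform on $[1,2]$, and $m_3$ is Lebesgue measure.
\end{defn}

Nothing is required of the weight $m_2$ on $[x_1,1]$.

\subsection{Reaching a Prepared State}

\begin{lemma} \label{lem:prepare}
Let $v$ be a positive word of length $k$ beginning with $\sigma_1$, and let $0<\delta<1/2$. Some sequence of moves along $v\,\sigma_2$ takes the standard state to a prepared state, at total cost less than $1+(k+2)\delta$.
\end{lemma}

\begin{proof}
For each letter $\sigma_i$ of $v$, take $M=m_i+\delta\,m_{i+1}$. This move costs $\delta$. Its cut point satisfies $m_i[x_{i-1},x_i']=\delta$, and
\begin{equation} \label{eq:cheap}
m_i'=\delta^{-1}\,m_i|_{[0,x_i']},\qquad m_{i+1}'=m_i|_{[x_i',3]}+\delta\,m_{i+1}.
\end{equation}
By induction, every cut point is less than $1$, and $m_2[0,1]\ge1-\delta$ after every move. Indeed, a $\sigma_1$-move decreases $x_1$ and passes mass $1-\delta$ from $m_1$ to $m_2$. A $\sigma_2$-move is never the first move, so it starts with $m_2[0,1]\ge1-\delta>\delta$. Its cut point is then less than $1$, and all of $m_2'$ lies in $[0,1]$.

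At the end of $v$ we therefore have $x_1<1$, and either $x_2<1$ or $x_2=2$. By \eqref{eq:cheap}, the weight $m_1$ is uniform on $[0,x_1]$, and all three weights are still uniform on each of $[1,2]$ and $[2,3]$.

For the final $\sigma_2$, take
\[
M=m_2+\delta\,\Leb|_{[x_2,2]}+\Leb|_{[2,3]}.
\]
This move costs less than $1+2\delta$, its cut point is $2$, and $m_3'$ is Lebesgue measure. On $[1,2]$ the weight $M$ is uniform, with mass at most $\delta$. The band map $f$ preserves $M$ and sends $2$ to $3$, so it maps $[1,2]$ affinely into $[2,3]$. Hence $m_2'=f^*m_3$ is uniform on $[1,2]$.
\end{proof}

\subsection{Returning to the Standard State}

\begin{lemma} \label{lem:close}
Given a prepared state and any $\rho>2$, there are two $\sigma_1$-moves of total cost $\rho$ that lead to the standard state.
\end{lemma}

\begin{proof}
The second move will restore $m_2$ directly. We choose the band map $f$ of the first move so that $m_1$ is restored as well.

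Put $a=x_1$, and let $B(t)=m_2[a,t]$. Since $B(1)>0$ and $\rho>2$, we can choose $s\in(a,1)$ so close to $1$ that
\[
s+B(s)>1\qquad\text{and}\qquad e:=\rho+s-3>0.
\]
Let $G\colon[0,s]\to[0,1+e]$ be the increasing homeomorphism that is affine on $[0,a]$ and on $[a,s]$, with $G(a)=1$. It extends the distribution function of $m_1$. Define increasing maps
\[
U(t)=G^{-1}(t+e)\quad\text{on }[0,1],\qquad\qquad V(t)=s+B(t)\quad\text{on }[a,2].
\]

The map $U$ sends $[0,s]$ into its interior, since $U(0)>0$ and $U(s)<U(1)=s$. It has exactly one fixed point there. Indeed, $G(t)-t$ increases from $0$ on $[0,a]$, is affine on $[a,s]$, and ends above $e$, so it takes the value $e$ exactly once.

The map $V$ sends $[a,2]$ onto the interior subinterval $[s,s+1]$, and it also has exactly one fixed point. Indeed, $V(t)\ge s>t$ on $[a,s)$ and $V(t)\ge s+B(s)>t$ on $[s,1]$, while $V$ is affine on $[1,2]$ with $V(2)<2$.

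It follows that the images of $[0,U(0)]$ and $[U(s),s]$ under $U^n$, for $n\ge0$, tile the complement of the fixed point in $[0,s]$. Likewise, the images of $[a,s]$ and $[s+1,2]$ under $V^n$ tile the complement of the fixed point in $[a,2]$. Match the outermost tiles by
\begin{align}
f(t)&=G^{-1}(G(t)+1), & f&\colon[0,U(0)]\to[a,s], \label{eq:left}\\
f(t)&=U^{-1}(t)+1, & f&\colon[U(s),s]\to[s+1,2]. \label{eq:right}
\end{align}
Extend $f$ to the other tiles as $V^nfU^{-n}$, and send the fixed point to the fixed point. This gives an increasing bijection, hence a homeomorphism, $f\colon[0,s]\to[a,2]$ with
\begin{equation} \label{eq:conj}
f\circ U=V\circ f\qquad\text{on }[0,s].
\end{equation}

\medskip
\noindent\textbf{The first move.}
Let $M$ have distribution function $G$ on $[0,s]$, and $G\circ f^{-1}+1$ on $[a,2]$. The two formulas agree on $[a,s]$ by \eqref{eq:left}. This move has cost $1+e$, cut point $s$, and band map $f$. The new weights have distribution functions
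\[
B\circ f\quad\text{on }[0,s],\qquad\qquad G\circ f^{-1}-e=(f\circ U)^{-1}\quad\text{on }[s,2].
\]

\noindent\textbf{The second move.}
Extend the first of these weights by Lebesgue measure on $[s,2]$. This move has cost $2-s$ and cut point $1$, and it leaves Lebesgue measure on $[1,2]$. Its band map $h\colon[0,1]\to[s,2]$ is
\[
h(t)=\begin{cases} s+B(f(t))=V(f(t)), & 0\le t\le s,\\ t+1, & s\le t\le 1.\end{cases}
\]
By \eqref{eq:conj} and \eqref{eq:right}, $h=f\circ U$. So the weight left on $[0,1]$ has distribution function $(f\circ U)^{-1}\circ h=\mathrm{id}$. We have reached the standard state, at total cost $(1+e)+(2-s)=\rho$.
\end{proof}

\subsection{Finale}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $K$ as the closure of $\beta=v\,\sigma_2\sigma_1^2$, as in Lemma \ref{lem:word}, and let $c$ be the length of $\beta$. By \eqref{eq:genus}, $c-r>3$. For small $\delta$, Lemma \ref{lem:prepare} leads along $v\,\sigma_2$ from the standard state to a prepared state, at a cost $\rho_0<c-r-2$. Lemma \ref{lem:close}, with $\rho=c-r-\rho_0$, leads along $\sigma_1^2$ back to the standard state. The total cost is $c-r$, so Proposition \ref{prop:foliation} gives the required foliation of $X_K$.

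Cap off its boundary circles with the meridian disks of the filling solid torus. Every leaf meets $\partial X_K$, so the core of this solid torus is a closed transversal that meets every leaf of the resulting foliation of $S^3_r(K)$.
\end{proof}

\begin{example}
The pretzel knot $P(-2,3,7)$, which is the running example of \cite{Krishna}, is the closure of $\sigma_1^7\sigma_2^2\sigma_1^2\sigma_2$. Here $c=12$, and we may take $v=\sigma_1^5\sigma_2^2\sigma_1^2$. The first ten moves cost less than $1+11\delta$, and the last two can cost any amount greater than $2$. This realizes every rational slope below $9-11\delta$, and hence every rational slope below $9=2g(K)-1$.
\end{example}

\end{document}
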